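\documentclass[letterpaper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{booktabs}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\epsi\varepsilon

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\win}{win}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Online Coloring of Short Intervals with Competitive Ratio $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intervals with lengths in $[1,\sigma]$ arrive one at a time and have to be colored online.
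Chybowska-Sok\'o\l{}, Gutowski, Junosza-Szaniawski, Mikos and Polak gave a $(1+\sigma)$-competitive algorithm, proved that no ratio below $5/2$ is achievable for all $\sigma$, and conjectured that $5/2$ is.
We prove their conjecture: a single algorithm uses at most $\frac52\omega+O(\sigma^2)$ colors, where $\omega$ is the clique number.
No ratio below $3$ was previously known for any $\sigma\ge2$.
We also determine how long the intervals may be before the ratio $5/2$ is lost.
A second algorithm uses $(\frac52+\epsi)\omega+O_\epsi(\log\sigma)$ colors, and the logarithmic term is necessary.
When $\sigma$ tends to infinity with $\omega$, the optimal number of colors is $(\frac52+o(1))\omega$ if and only if $\log\sigma=o(\omega)$.
Finally, we show that the optimal ratio for fixed $\sigma$ is within $O(\sigma^{-0.29})$ of $5/2$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{online coloring} algorithm receives the vertices of a graph one at a time, and must give each of them its final color before it sees the next one.
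For interval graphs, which model the assignment of jobs with fixed time frames to machines, the problem was solved by Kierstead and Trotter~\cite{KT}.
If the clique number is $\omega$, then $3\omega-2$ colors are sufficient and, in the worst case, necessary.
The intervals that force so many colors have widely different lengths.
When all lengths are equal, $2\omega-1$ colors suffice~\cite{CS,EL}.
Chybowska-Sok\'o\l{}, Gutowski, Junosza-Szaniawski, Mikos and Polak~\cite{Short} introduced a problem that interpolates between the two cases.

\begin{definition}
Let $\sigma\ge1$.
In online \emph{$\sigma$-interval coloring}, closed real intervals with lengths in $[1,\sigma]$ arrive in an arbitrary order, each given by its endpoints.
Each interval must be colored on arrival, and intersecting intervals must get different colors.
\end{definition}

We write $\omega$ for the largest number of input intervals with a common point.
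This is also the number of colors in an optimal offline coloring.

The authors of~\cite{Short} gave an algorithm with asymptotic competitive ratio $1+\sigma$, which is better than the Kierstead--Trotter algorithm for $\sigma<2$.
They also proved lower bounds that tend to $5/2$ as $\sigma$ grows, and conjectured a positive answer to the following question.

\begin{question}\label{q:conj}
Is there a $5/2$-competitive algorithm for $\sigma$-interval coloring, for every $\sigma$?
\end{question}

Such an algorithm must have an additive term that grows with $\sigma$, since $3\omega-2$ colors can be forced once $\sigma$ is large in terms of $\omega$.
This raises a second question.

\begin{question}\label{q:range}
How large may $\sigma$ be, in terms of $\omega$, for $(\frac52+o(1))\omega$ colors to suffice?
\end{question}

We answer both questions.

\subsection{Our Results}

All algorithms are deterministic, and $\log$ is the binary logarithm.
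We use two measures of performance.

\begin{definition}
An algorithm is \emph{$\alpha$-competitive} if it uses at most $(\alpha+o(1))\omega$ colors on inputs with clique number at most $\omega$, as $\omega\to\infty$.
Let $\rho(\sigma)$ be the infimum of those $\alpha$ for which $\sigma$-interval coloring has an $\alpha$-competitive algorithm.
Let $\val(\omega,\sigma)$ be the least number of colors that an algorithm knowing $\omega$ and $\sigma$ can guarantee on inputs with clique number at most $\omega$.
\end{definition}

\subsubsection*{Algorithms.}

Our main result confirms the conjecture.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
There is an online algorithm, which knows neither $\sigma$ nor $\omega$, that solves $\sigma$-interval coloring with at most
\[
\tfrac52\,\omega+\tfrac54(\sigma+1)(\sigma+2)
\]
colors. In particular, it is $5/2$-competitive for every $\sigma\ge1$.
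\end{restatable}

This improves the previous bound $\min\{1+\sigma,3\}$ for all $\sigma>3/2$.
By the lower bound of~\cite{Short}, or by Theorem~\ref{thm:conv} below, the constant $5/2$ is best possible, so $\sup_\sigma\rho(\sigma)=5/2$.

The proof is short.
The Kierstead--Trotter algorithm splits the input into $\omega$ levels, each a union of paths, and spends three colors per level.
We show that five colors are enough to give \emph{two} colors to each vertex of such a level.
We then combine the intervals into pairs, which halves the number of levels.

A more careful way of forming the pairs makes the additive term logarithmic.

\begin{restatable}{theorem}{LogThm}\label{thm:log}
For every $0<\epsi\le1$ and $\sigma\ge2$ there is an online algorithm that solves $\sigma$-interval coloring with at most
\[
\left(\tfrac52+\epsi\right)\omega+(2/\epsi)^{O(1)}\log\sigma
\]
colors. The constant in the exponent is absolute.
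\end{restatable}

We have not optimized the constants in Theorem~\ref{thm:log}, and we make no claim about the running time of this second algorithm.

\subsubsection*{Lower Bounds.}

The construction of~\cite{Short} reaches the ratio $5/2-\epsi$ with $\sigma$ exponential in $1/\epsi$.
We show that polynomial $\sigma$ is enough.

\begin{restatable}{theorem}{ConvThm}\label{thm:conv}
If $m\ge0$ is an integer and $\sigma>2\cdot4^m$, then $\rho(\sigma)\ge\frac52-\left(\frac23\right)^m$.
\end{restatable}

Thus $\frac52-O(\sigma^{-0.29})\le\rho(\sigma)\le\frac52$.
Moreover, $\rho(\sigma)>2$ holds already for $\sigma>32$, whereas the bound in~\cite{Short} requires $\sigma>2^{78}$.
The next theorem allows $\sigma$ to depend on $\omega$.

\begin{restatable}{theorem}{LongThm}\label{thm:long}
Let $\omega$ be a positive integer and $\sigma\ge1$.
\begin{enumerate}
\item[(a)] $\val(\omega,\sigma)\ge\left(\frac52-7\sigma^{-1/6}\right)\omega-2$.
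\item[(b)] If $1\le h\le\omega$ is an integer and $\sigma\ge2^{11}\,6^h(\omega/h)^6$, then $\val(\omega,\sigma)\ge\frac52\omega+\frac h4-2$.
\item[(c)] If $\sigma\ge6^\omega$, then $\val(\omega,\sigma)=3\omega-2$.
\end{enumerate}
\end{restatable}

By part (c), for fixed $\epsi<1/2$ the term $\log\sigma$ in Theorem~\ref{thm:log} cannot be replaced by $o(\log\sigma)$.
Theorems~\ref{thm:log} and~\ref{thm:long} together answer Question~\ref{q:range}.

\begin{restatable}{corollary}{RangeCor}\label{cor:range}
Let $\sigma=\sigma(\omega)$ tend to infinity with $\omega$.
Then $\val(\omega,\sigma)=(\frac52+o(1))\omega$ if and only if $\log\sigma=o(\omega)$.
\end{restatable}

We do not determine $\rho(\sigma)$ exactly for any fixed $\sigma$; see Appendix~\ref{sec:open}.

\subsection{Related Work}

The bound $3\omega-2$ of~\cite{KT} was also obtained by Chrobak and \'Slusarek~\cite{CS}, in the model where the endpoints are given.
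For unit intervals, the best known asymptotic lower bound in this model is the $3/2$ of Epstein and Levy~\cite{EL}; see~\cite{BC} for a refinement and~\cite{Survey} for a survey.
The lower bounds of~\cite{Short} also include $5/3$ for $\sigma>1$ and $7/4$ for $\sigma>2$.

Curbelo~\cite{Curbelo} studied the variant in which the algorithm sees only the intersection graph.
He proved that in this variant no algorithm is $(3-\epsi)$-competitive once $\sigma$ is large enough, and that $\sigma=O(\epsi^{-2})$ suffices.
Theorem~\ref{thm:main} therefore shows that, for large $\sigma$, access to the endpoints strictly lowers the optimal ratio.

Several of our tools come from earlier work.
The levels in Lemma~\ref{lem:two} are a variant of those in~\cite{KT}.
Distributing similar requests over the colors of a multiple coloring is the idea behind the algorithm of~\cite{Short}.
It is also used by Milans and Wigal~\cite{MW} to color repeated copies of the vertices of a known graph.
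In our case the multiple coloring must itself be built online.
The proof of Theorem~\ref{thm:log} uses an exponential potential, as in online load balancing~\cite{AAFPW}, and the rotations of weight-balanced trees~\cite{NR}.
The gadget in our lower bounds is taken from~\cite{Short}, where it is derived from~\cite{KT}, and a recursion that doubles the clique number appears in both~\cite{Short} and~\cite{Curbelo}.
We count the colors in this gadget more precisely and apply it adaptively.

\section{Algorithms}

\subsection{Two Colors per Segment}

A \emph{segment} is a nonempty finite set of consecutive integers.
Two segments \emph{touch} if their union is a segment, that is, if they intersect or are adjacent.

\begin{lemma}\label{lem:two}
There is an online algorithm that gives two colors to each arriving segment, so that touching segments have no color in common.
If every integer lies in at most $\Delta$ of the segments, then the algorithm uses at most $5\Delta$ colors.
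\end{lemma}

\begin{proof}
Each segment receives a \emph{level} and an \emph{anchor}, which is one of its points.
When a segment $S$ arrives, let $p$ be its first point.
Examine the levels $j=1,2,\ldots$ in turn, as follows.
\begin{enumerate}
\item If $S$ contains the anchor of a segment of level $j$, move $p$ to that anchor and go to the next level.
\item Otherwise, if $p$ lies in a segment of level $j$, go to the next level.
\item Otherwise, give $S$ level $j$ and anchor $p$, and stop.
\end{enumerate}
The procedure stops at the latest at the first empty level.

By induction, when level $j$ is examined, $p$ lies in at least $j-1$ earlier segments of levels below $j$.
Consequently, an anchor of level $j$ lies in at least $j$ segments of levels at most $j$.
Indeed, rule~(1) preserves the first statement because the second holds for earlier anchors, and rule~(2) finds one more segment containing $p$.
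Hence there are at most $\Delta$ levels.

The anchor of $S$ lies in no other segment of the same level.
Rule~(2) guarantees this for earlier segments, and rule~(1) for later ones.
Order the segments of a level by their anchors.
Two segments that are not consecutive in this order lie strictly on opposite sides of some anchor, so they do not touch.

Each level has its own five colors.
We maintain the following invariant.
\begin{quote}
Two consecutive segments of a level have no common color if they touch, and exactly one common color if they do not.
\end{quote}
To avoid boundary cases, each level starts with two dummy segments, at $-\infty$ and at $+\infty$.
They touch nothing and have exactly one common color.

Suppose that $S$ is inserted between $A$ and $B$.
The anchor of $S$ separates $A$ from $B$, so these two do not touch.
By the invariant, we can name the five colors $a,b,c,d,e$ so that $A$ has $\{a,b\}$ and $B$ has $\{a,c\}$.
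Color $S$ according to the following table.
\[
\begin{array}{l|cccc}
S\text{ touches} & A\text{ and }B & \text{only }A & \text{only }B & \text{neither}\\ \hline
\text{colors of }S & \{d,e\} & \{c,d\} & \{b,d\} & \{a,d\}
\end{array}
\]
In each case the invariant holds for $A,S$ and for $S,B$.
Since only consecutive segments of a level can touch, the lemma follows.
\end{proof}

In other words, each level is mapped online to the Petersen graph, with the two ends of every gap kept at distance exactly two.

\subsection{The \texorpdfstring{$5/2$}{5/2} Upper Bound}

The \emph{trace} of an input interval $I$ is $I\cap\Z$.
It is a segment with at most $\sigma+1$ points, and it is nonempty because $I$ is closed and has length at least $1$.
Every integer lies in at most $\omega$ traces.
If two traces do not touch, then some integer lies strictly between the two intervals, so the intervals are disjoint.

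Both of our algorithms assign traces to slots.
A \emph{slot} is a segment with room for two occupants, each of which must be a subset of it.
Different slots may be equal as sets.
An arriving trace either joins an existing slot that has one occupant, or becomes the first occupant of a new slot.
Let $s(x)$ be the number of slots that contain $x$.

\begin{lemma}\label{lem:slots}
Any online assignment of traces to slots yields an online coloring of the intervals with at most $5\max_x s(x)$ colors.
\end{lemma}

\begin{proof}
Pass each new slot to the algorithm of Lemma~\ref{lem:two}, and give its two colors to its two occupants.
Two intervals of the same color then occupy different slots, which do not touch.
Hence their traces do not touch, and the intervals are disjoint.
\end{proof}

\MainThm*

\begin{proof}
If there is a slot equal to the arriving trace with only one occupant, put the trace there.
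Otherwise create a new slot equal to the trace.
For each segment, at most one slot equal to it has a single occupant.
An integer $x$ lies in exactly $k$ segments with $k$ points, so it lies in at most $(\sigma+1)(\sigma+2)/2$ segments with at most $\sigma+1$ points.
Therefore $2s(x)\le\omega+(\sigma+1)(\sigma+2)/2$, and Lemma~\ref{lem:slots} completes the proof.
\end{proof}

\subsection{The Logarithmic Additive Term}

To reduce the number of half-empty slots, we now let different traces share a slot.
This wastes space near the ends of the slots, and the waste must not accumulate at any one point.

\begin{lemma}\label{lem:pair}
Let $0<\epsi\le1$, and let $N\ge2$ be a power of two.
Segments contained in $\{1,\ldots,N\}$ can be assigned online to slots contained in $\{1,\ldots,N\}$ so that, for every $x$,
\[
2s(x)\le d(x)+2\epsi\Delta+(2/\epsi)^{O(1)}\log N .
\]
Here $d(x)$ is the number of input segments containing $x$, and $\Delta=\max_x d(x)$.
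\end{lemma}

\LogThm*

\begin{proof}
Let $N$ be the least power of two with $N\ge2(\sigma+1)$.
Every trace is contained in one of the sets $\{iN/2+1,\ldots,iN/2+N\}$, $i\in\Z$.
Send it to the first such set, and apply Lemma~\ref{lem:pair} in each set separately, with $\epsi/10$ in place of $\epsi$.
Every integer lies in two of the sets, so in total
\[
2s(x)\le\omega+\tfrac25\epsi\omega+(2/\epsi)^{O(1)}\log\sigma .
\]
Now apply Lemma~\ref{lem:slots}.
\end{proof}

The rest of this section proves Lemma~\ref{lem:pair}.
Each point gets a weight that is exponential in the waste at that point.
We maintain a family of permitted slots, called types, with only a few types over each point.
We need every segment of non-negligible weight to be contained in a type of nearly the same weight.
As the weights change, the family has to change too, and this leaves some slots half-empty for good.
We pay for them by including the size of the underlying structure in the potential.
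The algorithm simply modifies the structure for as long as this lowers the potential, and we show that a local minimum has all the types we need.

We use the constants
\[
D=250+2\left\lceil\log_{5/4}(30/\epsi)\right\rceil,\quad
P=(D+1)^2\,7^D,\quad
\Gamma=3P(D+1)50^D,\quad
\eta=\frac{\epsi}{10^8\,\Gamma}.
\]
Both $\Gamma$ and $1/\eta$ are at most $(2/\epsi)^{O(1)}$.
Let $M$ be the least power of two with $M\ge15000N/\epsi^2$, and let $\theta=30/M$.

\subsubsection*{Frames and Types.}

Split each of the $N$ points into $M$ \emph{atoms}, obtaining a row of $L=NM$ atoms.
A \emph{range} is a nonempty set of consecutive atoms.
A \emph{cut} is a boundary between consecutive atoms or an end of the row.
We identify an input segment with the range of its atoms, and we allow any range to be a slot.
Such a slot stands for the segment of all points whose atoms it contains entirely.
The functions $d$ and $s$ are defined on atoms in the obvious way.

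A \emph{frame} consists of a tree and a collection of lists.
The tree is binary, and its nodes are ranges.
The root is the whole row, the leaves are the atoms, and each inner node is partitioned into its two children.

Consider the nodes that have a given cut as one of their ends.
Those on the same side of the cut form a chain, in which each node is a child of the next larger one.
If both sides are nonempty, their largest nodes are siblings.
The \emph{list} of the cut is an ordering of all these nodes in which the nodes of each side appear from largest to smallest.
The frame specifies how the two sides are interleaved.
The \emph{window} of an entry of a list is the union of that entry and all later entries.
Two nodes are \emph{linked} if they are consecutive in a list and lie on opposite sides of its cut.

Let $\dep(y)$ be the number of nodes containing an atom $y$.
Let $\win(y)$ be the number of entries, in all lists, whose windows contain $y$.
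In the initial frame the tree is complete and each list is sorted by nonincreasing size.
Then $\dep(y)=\log L+1$.
Also $\win(y)\le4(\log L+1)$, because a window of an entry of size $2^k$ can contain $y$ only if its cut is an end of the node of size $2^k$ containing $y$.

Let $G$ be the graph on the nodes whose edges are the tree edges and the links.
Each node is in two lists, so $G$ has maximum degree at most $7$.
Hence each node lies on at most $P$ paths with at most $D$ edges.

A \emph{type} is the smallest range containing two given nodes at distance at most $D$ in $G$.
Neighbors in $G$ are nested or adjacent, so the type is covered by the nodes of any path joining the two nodes.
It follows that an atom $y$ lies in at most $P\dep(y)$ types.

\subsubsection*{The Potential.}

A slot with one occupant is either \emph{open} or \emph{discarded}, and a discarded slot is never used again.
Every open slot will be equal to a type, with at most one open slot for each type.
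Let $e(y)$ be the number of occupants of slots containing $y$, plus the number of discarded slots containing $y$.
Put
\[
f(y)=e(y)-(1+\epsi)d(y)+10^7\,\Gamma\dep(y)+100\,\Gamma\win(y).
\]
The quantity $2s(y)$ equals $e(y)$ plus the number of open slots containing $y$.
Hence
\begin{equation}\label{eq:slots}
2s(y)\le f(y)+(1+\epsi)d(y).
\end{equation}

For a point $x$, let $\bar f(x)$ be the average of $f$ over the atoms of $x$.
Define the potential, and the \emph{weight} of an atom $y$ of $x$, by
\[
\Phi=\sum_{x=1}^N\exp\bigl(\eta\bar f(x)\bigr),\qquad
w(y)=\frac{\exp(\eta\bar f(x))}{M\Phi}.
\]
The weights sum to $1$, and each atom has weight at most $1/M$.
The weight of a range is the sum of the weights of its atoms.
For a function $p$ on atoms we write $\avg{p}=\sum_y w(y)p(y)$.

Suppose that a step of the algorithm increases $f$ pointwise by at most $p-q$, where $p$ and $q$ take values in $[0,2\cdot10^7\,\Gamma]$.
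For $z=\eta(p(y)-q(y))$ we have $|z|\le\epsi/5$, and therefore
\[
\exp(z)\le1+z+z^2\le1+z+\tfrac{\epsi}{5}\,\eta\,(p(y)+q(y)).
\]
By convexity of the exponential function, the step multiplies $\Phi$ by at most
\begin{equation}\label{eq:step}
1+\eta\left(\left(1+\tfrac\epsi5\right)\avg{p}-\left(1-\tfrac\epsi5\right)\avg{q}\right),
\end{equation}
where the weights are those before the step.
In particular, $\Phi$ strictly decreases if $\avg{p}<\frac23\avg{q}$.

\subsubsection*{Operations.}

We allow two kinds of operations on a frame.
\begin{enumerate}
\item A \emph{swap} exchanges two linked nodes in the list in which they are linked.
\item A \emph{rotation} at a node $z$ rearranges the subtree of $z$ in one of the ways
\[
((A,B),R)\to(A,(B,R)),\qquad((A,(B,C)),R)\to((A,B),(C,R)),
\]
or in the mirror image of one of them.
It deletes one or two nodes inside $z$, and these are removed from their lists.
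It creates equally many nodes, all of them children of $z$.
A new node is inserted directly after $z$ in the list of the end it shares with $z$, and at the front of the list of its other end.
\end{enumerate}
The result of an operation is again a frame.
As part of the operation, we discard every open slot that is no longer a type.

Call a frame \emph{stable} if no operation strictly decreases $\Phi$.
Applying operations that strictly decrease $\Phi$ leads to a stable frame in finitely many steps.
Indeed, operations never decrease $e$ and do not change $d$, so no frame can occur twice in such a sequence.

An inner node $u$ is \emph{balanced} if both its children have weight at least $w(u)/5$.
It is \emph{good} if it is balanced and every node linked to it has weight at least $w(u)/50$.

\begin{lemma}\label{lem:good}
In a stable frame, every node of weight at least $\theta$ is good.
\end{lemma}

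\begin{proof}
Nodes of weight at least $\theta$ are not atoms.
Suppose that one of them is not good, and let $u$ be a heaviest such node.
Put $\mu=w(u)\ge\theta$.
Every node heavier than $\mu$ is good, so each of its neighbors in $G$ has at least $1/50$ of its weight.
This gives the following fact.
\begin{equation}\label{eq:nbr}
\text{For $\lambda\ge\mu$, every neighbor of a node of weight at most $\lambda$ has weight at most $50\lambda$.}
\end{equation}

We first bound the cost of discarding slots.
Say that a swap \emph{affects} the two exchanged nodes, and that a rotation at $z$ affects $z$ and the deleted nodes.
Every edge of $G$ destroyed by an operation is incident to an affected node.
So each type that is lost is covered by a path of the old graph that has at most $D$ edges and passes through an affected node.
There are at most $3P$ such paths.
Suppose that the affected nodes have weight at most $\lambda$, where $\lambda\ge\mu$.
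By~\eqref{eq:nbr}, each of these paths covers weight at most $(D+1)50^D\lambda$.
Thus the operation increases $e$ by a function $p_0$ with
\begin{equation}\label{eq:discard}
0\le p_0\le\Gamma,\qquad\avg{p_0}\le\Gamma\lambda .
\end{equation}

\smallskip
\emph{Step 1. Every node $z$ with $w(z)\ge\mu/10$ is balanced.}
This is clear if $w(z)>\mu$, so let $w(z)\le\mu$.
Note that $w(z)\ge3/M$.
Suppose that $z$ has a child $R$, say the right one, with $w(R)<w(z)/5$.
The left child is not an atom, and one of its own children, $Q$, has weight greater than $2w(z)/5>1/M$.
In particular $Q$ is not an atom.
Apply the first rotation if $Q$ is the left one of these two grandchildren of $z$, and the second rotation otherwise.
In both cases $\dep$ decreases by $1$ on $Q$, increases by $1$ on $R$, and is unchanged elsewhere.

No surviving window grows, and there are at most four new windows.
Each new window is contained in an old window of $z$.
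Such a window is the union of $z$ and the first later entry on the opposite side, if there is one.
That entry is linked to a subset of $z$, so by~\eqref{eq:nbr} the window has weight at most $51\mu$.
Using~\eqref{eq:discard} with $\lambda=\mu\le10w(z)$, we can apply~\eqref{eq:step} with $q=10^7\,\Gamma\ind_Q$ and with a function $p\le(10^7+401)\Gamma$ such that
\[
\avg{p}\le2\cdot10^6\,\Gamma w(z)+400\cdot51\,\Gamma\mu+\Gamma\mu<2.3\cdot10^6\,\Gamma w(z).
\]
Since $\avg{q}>4\cdot10^6\,\Gamma w(z)$, the rotation decreases $\Phi$, a contradiction.

\smallskip
\emph{Step 2. If $w(z)\ge\mu$, and $z$ is linked to an entry $v$ directly before it, then $w(v)\ge w(z)/10$.}
Suppose otherwise, and swap $v$ and $z$.
Let $U$ be the union of the entries after $z$.
The only change in the collection of windows is that $U\cup z$ is replaced by $U\cup v$.
The set $U\cap z$ is a child of $z$.
So $\win$ decreases by $1$ on the other child of $z$, which has weight at least $w(z)/5$ by Step~1.
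It increases only on $v$, and by at most $1$.
Using~\eqref{eq:discard} with $\lambda=w(z)$, we can apply~\eqref{eq:step} with $\avg{p}\le11\,\Gamma w(z)$ and $\avg{q}\ge20\,\Gamma w(z)$.
Again $\Phi$ decreases, a contradiction.

\smallskip
\emph{Step 3.}
By Step~1 the node $u$ is balanced, so it is linked to a node $v$ with $w(v)<\mu/50$.
By Step~2, $v$ comes directly after $u$ in their list.
Let $v^+$ be the parent of $v$.
If $v$ is the largest node on its side of the cut, then $v^+$ contains $u$.
Otherwise $v^+$ is the last entry on that side before $u$.
It is then directly followed by a node on the other side that contains $u$, so Step~2 applies.
In both cases $w(v^+)\ge\mu/10$.
Step~1 now gives $w(v)\ge\mu/50$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
In a stable frame, every range $I$ with $w(I)\ge250\,\theta/\epsi$ is contained in a type $H$ with $w(H)\le(1+\epsi/3)w(I)$.
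\end{lemma}

\begin{proof}
For $\theta\le t\le1$, a \emph{$t$-node} is an inclusion-maximal node of weight at most $t$.
The $t$-nodes partition the atoms, and by Lemma~\ref{lem:good} each has weight greater than $t/5$.
The same lemma shows that a step down from a node of weight at least $\theta$ multiplies the weight by at most $4/5$.
Hence nested nodes $v\subseteq v'$ with $w(v)\ge\theta$ are at distance at most $\log_{5/4}(w(v')/w(v))$.

Put $\tau=w(I)$.
We claim that two adjacent $\tau$-nodes $\alpha,\beta$ are at distance at most $50$ in $G$.
Say that $\alpha$ precedes $\beta$ in the list of their common cut.
Let $\beta^*$ be the first entry after $\alpha$ on the side of $\beta$, and let $\alpha^*$ be the entry directly before $\beta^*$.
Then $\alpha^*\subseteq\alpha$ and $\beta^*\supseteq\beta$, and $\alpha^*$ and $\beta^*$ are linked.
The node $\beta^*$ is good, so $w(\alpha^*)>\tau/250\ge\theta$.
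Then $\alpha^*$ is good as well, so $w(\beta^*)\le50\tau$.
The ratios $w(\alpha)/w(\alpha^*)$ and $w(\beta^*)/w(\beta)$ are therefore at most $250$.
Since $\log_{5/4}250<25$, the claim follows.

Let $X$ and $Y$ be the $(\epsi\tau/6)$-nodes containing the first and the last atom of $I$.
Let $H$ be the smallest range containing $X$ and $Y$.
Then $I\subseteq H$ and $w(H\setminus I)\le\epsi\tau/3$.
The nodes $X$ and $Y$ have weight greater than $\epsi\tau/30\ge\theta$.
So they are within distance $\log_{5/4}(30/\epsi)$ of the $\tau$-nodes $X'$ and $Y'$ that contain them.
The $\tau$-nodes strictly between $X'$ and $Y'$ lie in $I$, so there are at most four of them.
By the claim, $X'$ and $Y'$ are at distance at most $250$.
Thus $X$ and $Y$ are at distance at most $D$, and $H$ is a type.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
When a segment $I$ arrives, first apply operations that strictly decrease $\Phi$ until the frame is stable.
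Then distinguish two cases.

If $w(I)\ge\epsi/(2N)$, then $w(I)\ge250\,\theta/\epsi$ by the choice of $M$.
Take the type $H$ given by Lemma~\ref{lem:cover}.
Put $I$ in the open slot equal to $H$ if there is one, and in a new open slot equal to $H$ otherwise.
This changes $f$ by $\ind_H-(1+\epsi)\ind_I$.
Since
\[
\left(1+\tfrac\epsi5\right)\left(1+\tfrac\epsi3\right)\le1+\tfrac35\epsi\le\left(1-\tfrac\epsi5\right)(1+\epsi),
\]
the bound~\eqref{eq:step} shows that $\Phi$ does not increase.

If $w(I)<\epsi/(2N)$, put $I$ in a new slot equal to $I$ and discard this slot at once.
This increases $f$ by at most $\ind_I$, so $\Phi$ is multiplied by at most $1+\eta\epsi/N$.

There are at most $N\Delta$ input segments, so $\Phi$ grows in total by a factor of at most $\exp(\eta\epsi\Delta)$.
Initially $f=O(\Gamma\log L)$ on all atoms.
Hence at the end, for every point $x$,
\[
\bar f(x)\le\frac{\ln\Phi}{\eta}\le\frac{\ln N}{\eta}+O(\Gamma\log L)+\epsi\Delta\le\epsi\Delta+(2/\epsi)^{O(1)}\log N .
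\]
A slot containing $x$ contains all atoms of $x$.
Averaging~\eqref{eq:slots} over these atoms gives $2s(x)\le\bar f(x)+(1+\epsi)d(x)$, which proves the lemma.
\end{proof}

\section{Lower Bounds}

\subsection{Technical Overview}

We describe strategies for Presenter, who supplies intervals to an arbitrary online algorithm and sees the colors it chooses.
Presenter plays many copies of a construction side by side.
If neighboring copies use different colors, it merges them and gains colors without raising the clique number.
If they use similar colors, it adds a layer of longer intervals, which forces about $5/2$ new colors per unit of clique number.
In~\cite{Short} a long, fixed sequence of merges precedes each new layer.
We instead choose between the two moves after every step, according to the average number of colors in a copy.

\subsection{Preliminaries}

A \emph{block} is a bounded open interval of the line that contains at least one presented interval, and such that every presented interval is contained in it or disjoint from it.
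The \emph{colors} of a block are those of the intervals in it.
Its \emph{height} is the clique number of these intervals, and its \emph{width} is its length.
If $(a,b)$ and $(b,c)$ are blocks, then no presented interval contains $b$, and $(a,c)$ is a block too.

\begin{lemma}\label{lem:lift}
Let $(a_0,a_1),\ldots,(a_3,a_4)$ be blocks of height at most $h$, with color sets $Y_1,\ldots,Y_4$, and let $1\le t\le h$ be an integer.
Presenter can add intervals inside $(a_0,a_4)$ so that this block has height at most $h+t$ and at least
\[
\tfrac52\,t+\tfrac12\bigl(|Y_1\cap Y_2|+|Y_3\cap Y_4|\bigr)
\]
colors.
Each new interval has length at least $1$, and at most the total width of two consecutive blocks.
\end{lemma}

\begin{proof}
Let $l$ be the leftmost endpoint of an interval in the first block, and let $r$ be the rightmost endpoint of an interval in the last block.
Presenter introduces $t$ copies of $[l,a_1]$ and $t$ copies of $[a_3,r]$.
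Let $Z_1$ and $Z_2$ be the color sets of these two groups, and put $U=Z_1\cup Y_2$ and $V=Z_2\cup Y_3$.
Since $Z_1$ is disjoint from $Y_1$, we have $|U|\ge t+|Y_1\cap Y_2|$.
Similarly $|V|\ge t+|Y_3\cap Y_4|$.

Presenter now has two options.
It can introduce $t$ copies of $[a_1,a_3]$, which get $t$ colors outside $U\cup V$.
Or it can introduce $t$ copies of each of $[a_1,a_2]$ and $[a_2,a_3]$, which get $2t$ colors outside $U\cap V$.
The totals $|U\cup V|+t$ and $|U\cap V|+2t$ sum to $|U|+|V|+3t$, so the better option gives the required number of colors.

The points $a_1,a_2,a_3$ lie in at most $2t\le h+t$ intervals, and all other points lie in at most $h+t$.
Each new interval contains an old one, so its length is at least $1$.
\end{proof}

A \emph{row} is a sequence of consecutive blocks of a common width $W$, all of height at most $h$.
We call $h$ the height of the row.
The number of blocks is a power of two, initially chosen large enough for all the moves that follow.
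Let $k$ be the average number of colors of a block in the row.
The algorithm has used at least $k$ colors.
Presenter has two moves.
\begin{enumerate}
\item A \emph{merge} joins the blocks in consecutive pairs, without presenting anything.
The width becomes $2W$ and the height stays $h$.
We denote the resulting average by $k+g$.
\item A \emph{lift by $t\le h$} applies Lemma~\ref{lem:lift} to consecutive quadruples of blocks.
The width becomes $4W$, the height becomes $h+t$, and the new intervals have length at most $2W$.
\end{enumerate}
Presenter knows $g$ before choosing its move.
The two blocks of a pair have on average $2k-(k+g)=k-g$ common colors.
So after a lift the average number of colors is at least
\begin{equation}\label{eq:lift}
k-g+\tfrac52\,t .
\end{equation}

\subsection{Convergence to \texorpdfstring{$5/2$}{5/2}}

\ConvThm*

\begin{proof}
Choose $W_0>1$ with $2\cdot4^mW_0\le\sigma$, and let $h_0$ be any positive integer.
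Presenter starts with a row of $4^{m+1}$ blocks of width $W_0$, each containing $h_0$ copies of a unit interval.
Then $k\ge(\frac52-\delta)h$ holds with $\delta=3/2$.

One move replaces $\delta$ by $\frac23\delta$ in this inequality.
If $k+g\ge(\frac52-\frac23\delta)h$, Presenter merges.
Otherwise it lifts by $h$, and by~\eqref{eq:lift} the new average is at least
\[
2k-(k+g)+\tfrac52h\ \ge\ (5-2\delta)h-\left(\tfrac52-\tfrac23\delta\right)h+\tfrac52h\ =\ \left(\tfrac52-\tfrac23\delta\right)\cdot2h .
\]
After $m+1$ moves we have $\delta=(2/3)^m$.
The width before each move is at most $4^mW_0$, so all lengths are at most $\sigma$.
The final height is at least $h_0$, which can be arbitrarily large.
\end{proof}

\subsection{Long Intervals}

In the last proof the final height depends on the algorithm.
The next lemma reaches a prescribed height.

\begin{lemma}\label{lem:extend}
Suppose that Presenter can force $k_0$ colors in a block of width $W_0$ and height at most $h_0$.
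Let $\omega\ge h_0$ and $\sigma\ge2^{11}(\omega/h_0)^6\,W_0$.
Then
\[
\val(\omega,\sigma)\ge k_0+\tfrac52(\omega-h_0)-\tfrac14h_0 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the right-hand side, and put $\gamma=\omega/h_0$.
Presenter plays the assumed strategy in each block of a long row.
For a row of height $h\le\omega$ and average $k$, define
\[
Z=k+\tfrac52(\omega-h)-K .
\]
Initially $Z\ge h_0/4$, and $Z$ will remain positive.
Presenter stops as soon as $k\ge K$.
Until then we have $h<\omega$ and $Z<\frac52\omega$, and Presenter moves as follows.
If $g>Z/2$, it merges, which multiplies $Z$ by at least $3/2$.
Otherwise it lifts by $\min\{h,\omega-h\}$.
By~\eqref{eq:lift}, this multiplies $Z$ by at least $1/2$.

The number $n$ of lifts is at most $\lceil\log\gamma\rceil$, so $2^n<2\gamma$.
Just before the $r$-th merge we have
\[
\frac{h_0}{4}\cdot\frac{(3/2)^{r-1}}{2\gamma}\le Z<\frac52\,\omega ,
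\]
so $(3/2)^{r-1}<20\gamma^2$.
Since $2<(3/2)^{7/4}$, this gives $2^r<380\,\gamma^{7/2}$.
Thus Presenter stops after a number of moves that is bounded in advance.
The final width, and hence the length of every interval, is at most $4\gamma^2\cdot380\,\gamma^{7/2}\,W_0\le\sigma$.
\end{proof}

We also need the Kierstead--Trotter lower bound with control over the lengths.

\begin{lemma}\label{lem:kt}
For every positive integer $h$, Presenter can force $3h-2$ colors in a block of width $2\cdot6^{h-1}$ and height at most $h$.
\end{lemma}

\begin{proof}
For $h=1$ a single unit interval suffices.
For the induction step, put $k=3h-2$ and play the strategy for $h$ in six consecutive blocks.
Let $X_1,\ldots,X_6$ be their color sets.
If the union of these sets has at least $k+2$ colors, then one interval covering all the presented intervals forces $k+3$ colors.

Otherwise the union has at most $k+1$ colors.
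We regroup the first three blocks into two blocks with at least $k$ common colors.
If $|X_1\cap X_2|\ge k$, we join the second and third blocks.
If not, then $|X_1\cup X_2|=k+1$, so $X_3\subseteq X_1\cup X_2$, and we join the first and second blocks.
We regroup the last three blocks in the same way.
Lemma~\ref{lem:lift} with $t=1$ now forces at least $k+\frac52$ colors, and hence at least $k+3$.
In both cases the height is at most $h+1$.
\end{proof}

\LongThm*

\begin{proof}
Part (a) follows from $\val(\omega,\sigma)\ge\omega$ if $\sigma<4^6$.
Otherwise let $h_0=\lceil4\omega\sigma^{-1/6}\rceil\le\omega$.
Apply Lemma~\ref{lem:extend} to $h_0$ copies of a unit interval, with $k_0=h_0$ and $W_0=2$.
This gives $\val(\omega,\sigma)\ge\frac52\omega-\frac74h_0$, which implies (a).

For (b), apply Lemma~\ref{lem:extend} to the strategy of Lemma~\ref{lem:kt}, with $h_0=h$, $k_0=3h-2$ and $W_0=2\cdot6^{h-1}$.

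In (c), the lower bound is Lemma~\ref{lem:kt}.
The upper bound is the theorem of Kierstead and Trotter~\cite{KT} that every interval graph with clique number at most $\omega$ can be colored online with $3\omega-2$ colors.
\end{proof}

\RangeCor*

\begin{proof}
If $\log\sigma=o(\omega)$, apply Theorem~\ref{thm:log} with arbitrarily small $\epsi$, together with Theorem~\ref{thm:long}(a).
Otherwise there is $0<\delta\le1$ such that $\log\sigma\ge\delta\omega$ for infinitely many $\omega$.
For large such $\omega$, Theorem~\ref{thm:long}(b) applies with $h=\lceil\delta\omega/4\rceil$, because $\log6<4$.
It gives $\val(\omega,\sigma)\ge(\frac52+\frac\delta{16})\omega-2$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AAFPW}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\emph{Journal of the ACM}, 44(3):486--504, 1997.

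\bibitem{BC}
C.~Bir\'o and I.~R. Curbelo.
Improved lower bound on the on-line chain partitioning of semi-orders with representation.
arXiv:2111.04790.

\bibitem{Survey}
B.~Bosek, S.~Felsner, K.~Kloch, T.~Krawczyk, G.~Matecki, and P.~Micek.
On-line chain partitions of orders: a survey.
\emph{Order}, 29:49--73, 2012.

\bibitem{CS}
M.~Chrobak and M.~\'Slusarek.
On some packing problem related to dynamic storage allocation.
\emph{RAIRO Theoretical Informatics and Applications}, 22(4):487--499, 1988.

\bibitem{Short}
J.~Chybowska-Sok\'o\l{}, G.~Gutowski, K.~Junosza-Szaniawski, P.~Mikos, and A.~Polak.
Online coloring of short intervals.
In \emph{APPROX/RANDOM 2020}, LIPIcs 176, pages 52:1--52:18, 2020.
arXiv:1802.09503.

\bibitem{Curbelo}
I.~R. Curbelo.
Online coloring of short interval graphs and two-count interval graphs.
arXiv:2412.17193.

\bibitem{EL}
L.~Epstein and M.~Levy.
Online interval coloring and variants.
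In \emph{ICALP 2005}, LNCS 3580, pages 602--613, 2005.

\bibitem{KT}
H.~A. Kierstead and W.~T. Trotter.
An extremal problem in recursive combinatorics.
\emph{Congressus Numerantium}, 33:143--153, 1981.

\bibitem{MW}
K.~G. Milans and M.~C. Wigal.
Online coloring a token graph.
arXiv:1712.08699.

\bibitem{NR}
J.~Nievergelt and E.~M. Reingold.
Binary search trees of bounded balance.
\emph{SIAM Journal on Computing}, 2(1):33--43, 1973.

\end{thebibliography}

\appendix

\section{Open Problems}\label{sec:open}

Table~\ref{tab:bounds} compares the lengths needed for several lower bounds on $\rho(\sigma)$.
In every row the upper bound is now $5/2$.

\begin{table}[h]
\centering
\caption{Lower bounds on $\rho(\sigma)$ and the values of $\sigma$ above which they hold}
\label{tab:bounds}
\begin{tabular}{@{}lll@{}}
\toprule
ratio & in~\cite{Short} & by Theorem~\ref{thm:conv}\\
\midrule
$2$    & $2^{78}$    & $2^{5}$\\
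$2.4$  & $2^{972}$   & $2^{13}$\\
$2.49$ & $2^{15940}$ & $2^{25}$\\
\bottomrule
\end{tabular}
\end{table}

The exact value of $\rho(\sigma)$ remains unknown for every fixed $\sigma$.
For $\sigma\le3/2$ our results do not improve the upper bound $1+\sigma$, and for unit intervals the gap between $3/2$ and $2$ is still open.
We do not know whether the supremum of $\rho$ is attained.

\begin{question}
Is $\rho(\sigma)<5/2$ for every finite $\sigma$?
\end{question}

It would also be interesting to have a common strengthening of Theorems~\ref{thm:main} and~\ref{thm:log}.

\begin{question}
Is $\val(\omega,\sigma)\le\frac52\omega+O(\log\sigma)$ for all $\omega$ and all $\sigma\ge2$?
\end{question}

\end{document}
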